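\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\Tr{{\rm Tr}}
\def\Aut{{\rm Aut}}

\begin{document}

\title[Planar graphs and Wick's theorem]
{A short proof of the Kang--Loebl theorem\\ on planar graphs and Wick's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Loebl bounded the Gaussian matrix integral of an ice-type partition
function, coefficient by coefficient, between two exponentials of the generating
function of connected {\em planar} graphs. We give a short proof of a sharper form
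of their theorem, with explicit error terms. The proof unfolds a graph into a
{\em coloured forest}, and needs no pseudosurfaces, duals or fat graphs. It also
reveals that the bounds cannot tell planar graphs from trees. We show that the limit
formula for the number of planar graphs which Kang and Loebl infer from their
theorem is false, and we modify the integrand so that a formula of this kind holds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.int}
Let $M=(M_{ij})$ be a random $N\times N$ Hermitian matrix with density proportional
to $e^{-N\Tr(M^2)/2}$. The expectation $\langle\varphi\rangle$ of a polynomial
$\varphi$ in the entries of $M$ is called its {\em Gaussian matrix integral}. Our
results compare such integrals with generating functions, in the following sense.

\begin{notation}
For a formal power series $f$ in $z,y$ and a monomial $\mu$, let $[\mu]f$ be the
coefficient of $\mu$ in $f$. We write $f\le g$ if $[\mu]f\le[\mu]g$ for all $\mu$,
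and $f\le_s g$ if this holds for all $\mu$ of total degree at most $s$. Limits of
series are taken coefficientwise. We put $[N]=\{1,\dots,N\}$ and
$(N)_v=N(N-1)\cdots(N-v+1)$.
\end{notation}

\subsection{The motivation}
Since the work of Br\'ezin, Itzykson, Parisi and Zuber \cite{BIPZ}, integrals of
functions of the traces $\Tr(M^i)$ have been a standard tool for counting
{\em maps}; see \cite{Z} for an introduction. Graphs which merely {\em admit} an
embedding are harder to count. Their asymptotic number was found by Gim\'enez and
Noy \cite{GN} for the plane, and by Bender and Gao \cite{BG} and by Chapuy, Fusy,
Gim\'enez, Mohar and Noy \cite{CFGMN} for higher genus. Kang and Loebl \cite{KL}
proposed to reach such graphs by integrating a sum over eulerian sets of directed
edges. Their argument passes through trail double covers, pseudoembeddings, dual fat
graphs with partitioned faces, and the automorphism groups of these objects.

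\subsection{Main contribution}
We replace this argument by a single comparison with a sum over coloured graphs. The
result is an explicit two-sided estimate (Theorem \ref{thm.bound}). It implies the
main theorem of \cite{KL}, both as it is printed and in the stronger normalisation
that appears in its proof (Theorem \ref{thm.KL}). No result of \cite{KL} is used.

One assertion that accompanies the theorem in \cite{KL} cannot be proved: the limit
formula stated directly after it is false (Proposition \ref{prop.false}). We give a
corrected version in Theorem \ref{thm.repair}. Throughout, references to \cite{KL}
are to its arXiv version.

Our lower bound compares $(N)_v$ with $N^v$, as is done in \cite{KL}. Our upper
bound adapts a known device, which bounds the number of connected subgraphs by
lifting them to trees; see Sokal \cite[Section 4.2]{So}. What we add is to lift to a
forest with a prescribed number of trees.

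\subsection{Directed graphs}
Let $D$ be the directed graph on $[N]$ in which every pair $a=(i,j)$ is an edge, of
weight $M_a=M_{ij}$. A set $A$ of edges of $D$ is {\em eulerian} if every vertex is
entered and left by equally many edges of $A$, and $\mathcal E$ is the family of
these sets. The {\em components} of $A$ are the edge sets of the connected components
of the underlying undirected graph. A {\em closed trail} is a cyclic sequence of
distinct directed edges, each beginning where the previous one ends.

Unless stated otherwise, a {\em graph} is finite, undirected and simple, and has no
isolated vertex; it may be empty. A graph $G$ has $v(G)$ vertices and $e(G)$ edges,
so that $v(G)\le 2e(G)$. It is {\em labelled} if its vertex set is $[v(G)]$. We
denote by $\vec G$ the set of both orientations of all its edges.

\subsection{Enumeration of embeddable graphs}
The ice-type partition function of \cite{KL} and its integral are
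\begin{equation}
\label{eq.eta}
\eta(M)=\sum_{A\in\mathcal E}\Big(\prod_{a\in A}M_a\Big)
\prod_{C}\frac{(Nz)^{|C|/2+1}-Nzy^{|C|/2}}{Nz-y},
\qquad Z_N(z,y)=\langle\eta\rangle,
\end{equation}
where $C$ runs over the components of $A$. Let $p(n,r)$ be the number of labelled
connected simple graphs on $n$ vertices having a planar embedding with $r$ faces. Put
$$
P=\sum_{n\ge2}\sum_{r\ge0}p(n,r)\frac{z^ry^{n-2}}{n!},
\qquad
P_i=\sum_{n\ge2}\sum_{r\ge0}\big[\,p(n,r)+e_i(N,n,r)\,\big]\frac{z^ry^{n-2}}{n!},
$$
where the $e_i$ are error terms to be specified.

\begin{theorem}
\label{thm.bound}
For every $N\ge1$ and every monomial $\mu$ of total degree $m$,
$$
\frac{(N)_{2m}}{N^{2m}}\;[\mu]\,e^{N^2P}\;\le\;[\mu]\,Z_N\;\le\;[\mu]\,e^{N^2P}.
$$
\end{theorem}

Theorem 3 of \cite{KL} asserts that
$\exp(P_1)\le_{s(N)}e^{-N^2}Z_N\le_{N/2}\exp(P_2)$ for some $e_1,e_2$ ``of type
$O(N^{-1})$'', whenever $s(N)\le N/2$ tends to infinity more slowly than $N$. Three
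comments on this statement are needed.

First, ``of type $O(N^{-1})$'' is defined there to mean bounded {\em above} by $c/N$
for large $N$. This is essential, since the constant terms force
$e_1(N,2,0)\le-2N^2$. Second, the sums in \cite{KL} start at $n=1$, and so contain
the term $z/y$, which is not a power series. We cancel it by setting
$e_i(N,1,r)=-p(1,r)$, as the definition allows; the sums are then our $P_i$. Third,
the computation in \cite{KL} (see the end of the proof of Theorem 7 there) produces a
factor $N^2$ inside the exponentials, rather than $e^{-N^2}$ outside.

Part (a) below is the printed statement, and part (b) is the statement with the
factor $N^2$, now with errors bounded in absolute value. In both, $s(N)$ is improved
to $N/2$.

\begin{theorem}
\label{thm.KL}
Let $N\ge1$. For $n\ge2$ let $e_2(N,n,r)=0$, and let $e_1(N,n,r)=0$ unless
$(n,r)=(2,0)$.
\begin{enumerate}[\rm(a)]
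\item If $e_1(N,2,0)=-2(N^2+N)$, then
$$\exp(P_1)\ \le_{N/2}\ e^{-N^2}Z_N\ \le_{N/2}\ \exp(P_2).$$
\item If $e_1(N,2,0)=-2/N$, then
$$\exp(N^2P_1)\ \le_{N/2}\ Z_N\ \le\ \exp(N^2P_2).$$
\end{enumerate}
\end{theorem}

Let $p(n)=\sum_rp(n,r)$. It is inferred in \cite{KL} that $p(n)/n!$ is the
coefficient of $y^{n-2}$ in $\lim_{N\to\infty}N^{-2}\log Z_N$ at $z=1$. This fails
whether $z=1$ is substituted before or after the limit.

\begin{proposition}
\label{prop.false}
The series $N^{-2}\log Z_N(1,y)$ tends to the constant $\frac12\log2$. The series
$N^{-2}\log Z_N(z,y)$ has no limit, since for $N\ge3$
$$
[z^2y]\log Z_N=-\tfrac16(N-1)(N-2)(5N-7).
$$
\end{proposition}

To obtain a true formula we restrict the exponents of $Nz$ that a component may
carry, and normalise each component separately.

\begin{definition}
\label{def.reg}
Let an eulerian set $C$ be decomposed into closed trails. At a vertex $x$, join two
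neighbours $u,u'$ of $x$ if some trail uses $(x,u')$ directly after $(u,x)$. The
decomposition is {\em regular} if, for every $x$, the resulting graph on all the
neighbours of $x$ is connected. Let $R(C)$ be the set of all $r$ such that $C$ has a
regular decomposition into $r$ closed trails.
\end{definition}

\begin{theorem}
\label{thm.repair}
Let
$$
\eta^*(M)=\sum_{A\in\mathcal E}\Big(\prod_{a\in A}M_a\Big)
\prod_{C}\frac1{N^2}\sum_{r\in R(C)}(Nz)^ry^{|C|/2-r},
$$
where $C$ runs over the components of $A$. Then $\langle\eta^*\rangle=\exp(P_3)$,
where $|e_3(N,n,r)|\le c(n,r)/N$ for constants $c(n,r)$. In particular
$\lim_{N\to\infty}\log\langle\eta^*\rangle=P$, and for $n\ge2$ the coefficient of
$y^{n-2}$ in this limit at $z=1$ is $p(n)/n!$.
\end{theorem}

\subsection{Enumeration of directed cycle double covers}
A {\em directed cycle double cover} (DCDC) of a graph $G$ is a partition $K$ of
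$\vec G$ into directed cycles of length at least three; the orientations are part of
the data. For completeness we include Theorem 4 of \cite{KL}, the second main result
there. Its proof is the original one in condensed form.

\begin{theorem}[\cite{KL}]
\label{thm.dcdc}
Let $\xi(M)=\sum_{(A,K)}\prod_{a\in A}M_a$, where $A$ is a set of edges of $D$ and
$K$ is a partition of $A$ into directed cycles of length at least three. Then
$$
\langle\xi\rangle=\sum_{[(G,K)]}\frac{(N)_{v(G)}}{|\Aut(G,K)|\,N^{e(G)}},
$$
where $[(G,K)]$ runs over the isomorphism classes of graphs with at most $N$ vertices
equipped with a DCDC.
\end{theorem}

\medskip
Section \ref{sec.wick} evaluates $Z_N$, and Section \ref{sec.unfold} introduces
coloured graphs. Theorems \ref{thm.bound} and \ref{thm.KL} are proved in Section
\ref{sec.planar}. The last two sections, which are not needed for these proofs, treat
the limit formula and directed cycle double covers.

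\section{Gaussian matrix integral and Wick's theorem}
\label{sec.wick}
We need Wick's theorem only for products without repeated factors, where it is
immediate. Let $\mathcal G_N$ be the set of graphs whose vertices lie in $[N]$.

\begin{lemma}
\label{lem.wick}
Let $A$ be a set of edges of $D$. Then $\langle\prod_{a\in A}M_a\rangle=N^{-e(F)}$ if
$A=\vec F$ for some $F\in\mathcal G_N$, and $\langle\prod_{a\in A}M_a\rangle=0$
otherwise.
\end{lemma}

\begin{proof}
The entries $M_{ij}$ with $i\le j$ are independent, with mean zero and
$\langle|M_{ij}|^2\rangle=1/N$. The product splits into independent factors: a factor
$|M_{ij}|^2$ for each pair of opposite edges in $A$, and a single entry for each loop
and for each edge whose reverse is not in $A$.
\end{proof}

From now on $t=y/N$. A {\em marked graph} is a pair $(F,i)$, where
$F\in\mathcal G_N$ and $i$ assigns to each component $C$ of $F$ an integer
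$1\le i(C)\le e(C)$. Its weight is
$$
w(F,i)=\prod_Cz^{i(C)}\,t^{\,e(C)-i(C)}.
$$

\begin{corollary}
\label{cor.Z}
We have $Z_N=\sum_{(F,i)}w(F,i)$, the sum being over all marked graphs.
\end{corollary}

\begin{proof}
Every set $\vec F$ is eulerian. By Lemma \ref{lem.wick} no other set contributes to
$Z_N$, and a component of $F$ with $k$ edges gives the factor
$$
N^{-k}\,\frac{(Nz)^{k+1}-Nzy^k}{Nz-y}=\sum_{i=1}^kz^it^{k-i}. \qedhere
$$
\end{proof}

\section{Coloured graphs and unfolding}
\label{sec.unfold}
In this section we write $e^{N^2P}$ as a sum over coloured graphs and relate its
terms to marked graphs. We use the exponential formula \cite[Section 5.1]{St} in the
following form. If each connected graph $C$ has a weight $u(C)$ that is invariant
under isomorphism and homogeneous of degree $e(C)$ in $z,y$, then
\begin{equation}
\label{eq.exp}
\sum_{G\text{ labelled}}\frac1{v(G)!}\prod_{C\text{ component of }G}u(C)
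=\exp\Big(\sum_{C\text{ labelled connected}}\frac{u(C)}{v(C)!}\Big).
\end{equation}
Connected graphs are understood to be non-empty.

For a connected graph $C$ put $r(C)=e(C)-v(C)+2$. Then $1\le r(C)\le e(C)$, and
$r(C)=1$ for a tree. If $C$ is planar, then $r(C)$ is the number of faces of each of
its planar embeddings, by Euler's formula.

A {\em coloured graph} is a pair $(G,d)$, where $G$ is a labelled planar graph and
$d:[v(G)]\to[N]$ is an arbitrary map. Its weight is
$$
w(G)=\prod_Cz^{r(C)}\,t^{\,e(C)-r(C)}=\prod_Cz^{r(C)}\,t^{\,v(C)-2},
$$
with $C$ running over the components of $G$. Apply (\ref{eq.exp}) with
$u(C)=N^{v(C)}z^{r(C)}t^{v(C)-2}=N^2z^{r(C)}y^{v(C)-2}$ for planar $C$, and $u(C)=0$
otherwise. This gives
\begin{equation}
\label{eq.col}
e^{N^2P}=\sum_{(G,d)}\frac{w(G)}{v(G)!}.
\end{equation}

\begin{definition}
A coloured graph $(G,d)$ {\em covers} a marked graph $(F,i)$ if
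$\{a,b\}\mapsto\{d(a),d(b)\}$ is a bijection from the edges of $G$ onto the edges of
$F$, and for each component $C$ of $F$ the number $i(C)$ is the sum of $r(C')$ over
the components $C'$ of $G$ that are mapped into $C$.
\end{definition}

By definition, a coloured graph covers at most one marked graph, and if it does, then
$w(G)=w(F,i)$.

\begin{lemma}
\label{lem.unfold}
For every marked graph $(F,i)$ there is $v\ge0$ such that $(F,i)$ is covered by at
least $v!$ coloured forests on $[v]$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $F$. Copy a spanning tree of $C$, and colour each vertex of
the copy by its name in $[N]$. For each edge $\{a,b\}$ of $C$ outside the spanning
tree, attach a new leaf of colour $b$ to the copy of $a$. We get a tree whose edges
correspond bijectively to those of $C$. Now perform $i(C)-1$ times the following
step: delete a leaf of this tree, and replace the lost edge by an isolated edge with
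the same two colours. Since $i(C)\le e(C)$, the tree keeps at least one edge, and we
end with $i(C)$ trees.

Let $G$ be the disjoint union of the trees obtained from all components, and let
$v=v(G)$. Each of the $v!$ ways to number its vertices gives a coloured forest
covering $(F,i)$. These are distinct. Indeed, a colour-preserving automorphism of $G$
fixes each edge, because different edges have different pairs of colours. It then
fixes both ends of each edge, because their colours differ, and so it is the
identity.
\end{proof}

\section{The planar bounds (Proof of Theorems \ref{thm.bound} and \ref{thm.KL})}
\label{sec.planar}

\begin{proof}[Proof of Theorem \ref{thm.bound}]
By Lemma \ref{lem.unfold}, the coloured graphs that cover $(F,i)$ contribute at least
$w(F,i)$ to (\ref{eq.col}). No coloured graph covers two marked graphs, so Corollary
\ref{cor.Z} gives $Z_N\le e^{N^2P}$.

For the lower bound, keep in (\ref{eq.col}) only the terms with $d$ injective. Each
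such $(G,d)$ covers a marked graph, namely the image of $G$ with the marks
$i(C)=r(C)$. A given $(F,i)$ arises from at most $v(F)!$ of these terms, because the
bijection $d$ onto the vertices of $F$ determines $G$. So the kept terms sum to at
most $Z_N$. A graph $G$ that contributes to $\mu$ has $m$ edges and $v\le2m$
vertices, and the proportion of its colourings that are injective is
$(N)_v/N^v\ge(N)_{2m}/N^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.KL}]
Let $\mu$ have total degree $m\le N/2$. Then $(N)_{2m}/N^{2m}\ge N!/N^N\ge e^{-N}$.
Hence Theorem \ref{thm.bound} gives
$$
e^{-N}e^{N^2P}\ \le_{N/2}\ Z_N\ \le\ e^{N^2P},
$$
which is (b). The series $P$ has non-negative coefficients and no constant term, so
$P^k$ contributes to $\mu$ only if $k\le m$. As $N^{2m}\le N^N\le e^{N^2}$, it
follows that $e^P\le e^{N^2P}\le_{N/2}e^{N^2}e^P$. Therefore
$$
e^{-N^2-N}e^P\ \le_{N/2}\ e^{-N^2}Z_N\ \le_{N/2}\ e^P,
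$$
which is (a).
\end{proof}

\begin{remark}
One can avoid the error term with $r=0$ in (b), at the price of errors of order
$s/N$, which is their order in \cite{KL}. Let $s\le N/2$ and $\lambda=(1-2s/N)^2$.
For $m\le s$ we have $(N)_{2m}/N^{2m}\ge\lambda^m$, and so
$\exp(N^2P(\lambda z,\lambda y))\le_sZ_N$. That is, up to degree $s$ the lower bound
in (b) also holds with $e_1(N,n,r)=(\lambda^{n+r-2}-1)\,p(n,r)$.
\end{remark}

\begin{remark}
\label{rem.class}
All we used about planarity is that trees are planar. Take any class of connected
graphs which is closed under isomorphism and contains all trees. Then Theorems
\ref{thm.bound} and \ref{thm.KL} remain true when $p(n,r)$ is replaced by the number
of labelled graphs in the class with $n$ vertices and $n+r-2$ edges. Thus they do not
determine the number of planar graphs.
\end{remark}

\section{Counting planar graphs
(Proof of Proposition \ref{prop.false} and Theorem \ref{thm.repair})}
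\label{sec.limit}

\begin{proof}[Proof of Proposition \ref{prop.false}]
At $z=1$, a component with $k$ edges has total weight $1+t+\dots+t^{k-1}$. The set
$\mathcal G_N$ has $2^{\binom N2}$ members, each with at most $N$ components. So
$Y_N=2^{-\binom N2}Z_N(1,y)$ has constant term $1$ and satisfies
$0\le Y_N\le(1-y/N)^{-N}$. The coefficient of $y^b$ in the last series is
$\prod_{j=1}^b\frac{N+j-1}{jN}\le1$. Hence every coefficient of $\log Y_N$ is bounded
as $N\to\infty$, which proves the first claim.

Next we read off three coefficients from Corollary \ref{cor.Z}:
\begin{gather*}
[z]Z_N=\binom N2,\qquad [zy]Z_N=\frac3N\binom N3,\\
[z^2y]Z_N=\frac1N\left(16\binom N4+\binom N3+3\binom N3\binom{N-3}2\right).
\end{gather*}
The terms in the last line count trees with three edges, triangles, and paths with
two edges together with a disjoint edge. Since $z$ divides $Z_N-1$,
$$
[z^2y]\log Z_N=[z^2y]Z_N-[z]Z_N\cdot[zy]Z_N=\frac1N\binom N3(7-5N). \qedhere
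$$
\end{proof}

\begin{remark}
There are two obstacles to the limit formula. The first is that inequalities between
coefficients do not pass to logarithms. The second lies in the proof of Theorem 7 of
\cite{KL}, where Euler's formula for connected fat graphs is applied to fat graphs
that need not be connected. For instance, a path with two edges, covered by two
closed trails of length two, corresponds to two spheres that touch at a point. Such
paths contribute order $N^3$ to $[z^2]Z_N$, rather than $O(N^2)$. Definition
\ref{def.reg} excludes such touching points.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm.repair}]
Let $C$ be a connected graph. A decomposition of $\vec C$ into closed trails amounts
to a permutation $\pi_x$ of the neighbours of each vertex $x$, by the rule that
$(u,x)$ is followed by $(x,\pi_x(u))$. It is regular exactly when every $\pi_x$ is a
single cycle. By the Heffter--Edmonds principle \cite[Chapter 3]{MT}, such families
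of cyclic permutations describe precisely the cellular embeddings of $C$ in closed
oriented surfaces, and the trails are the face boundaries. By Euler's formula, an
embedding of genus $g$ has $r(C)-2g$ faces. Hence
$$
u_N(C):=\sum_{r\in R(\vec C)}N^{r-r(C)}z^ry^{e(C)-r}
$$
is a polynomial in $z$, $y$ and $1/N$. Its value at $1/N=0$ is $z^{r(C)}y^{v(C)-2}$
if $C$ is planar, and $0$ otherwise.

By Lemma \ref{lem.wick}, a component $C$ of $F\in\mathcal G_N$ gives the factor
$N^{-v(C)}u_N(C)$ in $\langle\eta^*\rangle$. There are $\binom Nv$ choices for a set
of $v$ vertices, so
$$
\langle\eta^*\rangle=\sum_{G\text{ labelled}}\frac{(N)_{v(G)}}{N^{v(G)}}\,
\frac1{v(G)!}\prod_{C\text{ component of }G}u_N(C).
$$
Only the finitely many labelled graphs with $m$ edges contribute to a monomial of
degree $m$. Thus every coefficient of $\langle\eta^*\rangle$ is a polynomial in
$1/N$, and at $1/N=0$ the series equals $e^P$, by (\ref{eq.exp}). Its constant term
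is $1$. Hence every coefficient of $\log\langle\eta^*\rangle$ is also a polynomial in
$1/N$, whose value at $1/N=0$ is the corresponding coefficient of $P$.
\end{proof}

\begin{remark}
The rotation systems enter Theorem \ref{thm.repair} through the definition of $R(C)$.
The theorem is a reformulation of the enumeration problem, and we do not claim that
it gives a new route to the asymptotics of \cite{GN}.
\end{remark}

\section{Counting directed cycle double covers (Proof of Theorem \ref{thm.dcdc})}
\label{sec.dcdc}

\begin{proof}[Proof of Theorem \ref{thm.dcdc}]
By Lemma \ref{lem.wick}, $\langle\xi\rangle$ is the sum of $N^{-e(F)}$ over all pairs
$(F,K')$, where $F\in\mathcal G_N$ and $K'$ is a DCDC of $F$. The pairs isomorphic to
a given $(G,K)$ are its images under the $(N)_{v(G)}$ injections of its vertex set
into $[N]$, and each of them arises from exactly $|\Aut(G,K)|$ injections.
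\end{proof}

\end{document}
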